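\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\ap}{\mathfrak{a}^+}
\newcommand{\apc}{\overline{\mathfrak{a}^+}}
\newcommand{\e}{\varepsilon}
\newcommand{\mc}{\mathcal}

\begin{document}
\title{\bf Reaction-diffusion equations on homogeneous manifolds: invasion threshold and location of the fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}
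\maketitle

\begin{abstract}
\noindent We study $\partial_tu=\Delta_Mu+f(u)$ on a noncompact homogeneous Riemannian manifold $M$, with compactly supported initial data and a monostable, ignition or bistable reaction. Let $c$ be the minimal speed of the one-dimensional waves. We prove that invasion is impossible if $c$ does not exceed the Cheeger constant of $M$, and possible if $c^2/4$ exceeds the bottom of the spectrum. This gives the exact threshold on all amenable Lie groups and all homogeneous Hadamard manifolds. On symmetric spaces of any rank, we find the spreading set. For bistable, ignition and pushed fronts in higher rank, we locate the level sets up to a bounded error, uniformly in the direction. The logarithmic delay is larger on the walls of the Weyl chamber, and where several walls meet it involves a cone exponent that varies with $c$.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

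Let $M$ be a connected noncompact Riemannian manifold whose isometry group acts transitively, and let $\Delta_M$ be its Laplace-Beltrami operator. Our subject is the equation
\begin{equation}\label{main}
\partial_tu=\Delta_Mu+f(u),\qquad t>0,\ x\in M.
\end{equation}
The function $f$ is of class $C^1(\R)$, has a bounded derivative, and vanishes at $0$ and $1$. An initial datum $u_0$ is called \emph{admissible} if it is continuous, compactly supported, and $0\le u_0<1$. Unless another datum is specified, a solution is the bounded solution issued from an admissible datum.

Since $M$ has bounded geometry, the comparison principle holds, and the local parabolic estimates and Harnack inequalities are uniform. Solutions take values in $[0,1)$, belong to $H^1(M)$ for $t>0$, and tend to $0$ at spatial infinity, uniformly on bounded time intervals. We fix a point $o\in M$ and write $B_R(x)$ for geodesic balls.

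\begin{definition}
A solution $u$ is \emph{invading} if $u(t,\cdot)\to1$ locally uniformly in $M$ as $t\to+\infty$. It \emph{goes extinct} if $u(t,\cdot)\to0$ uniformly in $M$.
\end{definition}

We ask for which reactions invading solutions exist, what shape the invaded region has, and where exactly its boundary lies.

\subsection{Main hypotheses}

The following is assumed throughout.

\begin{hypothesis}\label{hyp:f}
There is $\vartheta\in[0,1)$ such that $f>0$ in $(\vartheta,1)$, and one of the following holds: $\vartheta=0$ (monostable case); $\vartheta>0$ and $f=0$ in $[0,\vartheta]$ (ignition case); $\vartheta>0$, $f<0$ in $(0,\vartheta)$ and $\int_0^1f>0$ (bistable case).
\end{hypothesis}

By \cite{AW,FM}, there is a smallest $c$ for which the problem
\begin{equation}\label{wave}
U''+cU'+f(U)=0\ \text{ and }\ U'<0\ \text{ in }\R,\qquad U(-\infty)=1,\quad U(0)=\tfrac12,\quad U(+\infty)=0
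\end{equation}
has a solution. It satisfies $c>0$ and $c^2\ge4f'(0)$. The letters $c$ and $U$ always refer to this wave. For the precise location of the fronts we also need the wave not to be pulled by its tail.

\begin{hypothesis}\label{hyp:pushed}
There holds $f'(1)<0$ and $c^2>4f'(0)$.
\end{hypothesis}

The second inequality is automatic for ignition and bistable reactions. For monostable ones it is the definition of a pushed front.

In $\R^n$, Aronson and Weinberger \cite{AW} proved that invading solutions always exist and spread with speed $c$. Uchiyama \cite{Uc} showed that, for ignition and bistable reactions, their level sets stay at bounded distance from the sphere of radius $ct-\frac{n-1}c\ln t$; see \cite{RR} for a refinement.

In the hyperbolic space $\Hy^n$, Matano, Punzo and Tesei \cite{MPT} discovered that, for KPP and bistable reactions, the outcome depends on the sign of $c-(n-1)$, and that this number is the spreading speed when it is positive. For KPP reactions, Gonz\'alez, Gonz\'alvez and Quir\'os \cite{GGQ} recently settled the critical case $c=n-1$ and found the delay $\frac3c\ln t$, and Hu \cite{Hu} treated reactions that are periodic in one coordinate. Conditions for propagation or extinction on other negatively curved manifolds are given in \cite{Pu}.

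The sharp results in $\Hy^n$ rest on reductions to one space variable. No such reduction exists on a general Lie group, or even on $\Hy^2\times\Hy^2$ or $\mathrm{SL}_n(\R)/\mathrm{SO}_n$, $n\ge3$. Without the KPP condition, the linearized equation cannot take its place. To our knowledge, the three questions above have not been answered on these spaces for such reactions.

\subsection{Main results}

Let $h$ be the Cheeger constant of $M$, that is, the infimum of $|\partial\mc{U}|/|\mc{U}|$ over smooth bounded open sets $\mc U$, and let $\lambda_0$ be the bottom of the $L^2$ spectrum of $-\Delta_M$. Cheeger's inequality reads $h\le2\sqrt{\lambda_0}$. For $w\in H^1(M)$ with $0\le w\le1$, set
$$E(w):=\int_M\Big(\frac12|\nabla w|^2-F(w)\Big),\qquad F(s):=\int_0^sf.$$

\begin{theorem}\label{th:threshold}
Under Hypothesis~\ref{hyp:f}, the following holds.
\begin{itemize}
\item[(i)] Invading solutions exist if and only if $E$ takes a negative value.
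\item[(ii)] They exist if $c>2\sqrt{\lambda_0}$, and they do not exist if $c\le h$.
\item[(iii)] If $c\le h$ and $f'(0)<\lambda_0$, then every solution goes extinct.
\end{itemize}
\end{theorem}

When $c\le h$, the condition $f'(0)<\lambda_0$ fails only if $2\sqrt{f'(0)}=c=h=2\sqrt{\lambda_0}$. In that single case we prove that there is no invasion, but we do not prove extinction.

Polymerakis \cite[Corollary~1.6]{Po}, extending \cite{PS}, showed that a connected amenable Lie group with a left-invariant metric satisfies $2\sqrt{\lambda_0}=h=\max_{|Y|=1}\tr(\mathrm{ad}\,Y)$. Moreover, a homogeneous Hadamard manifold is isometric to a solvable Lie group with a left-invariant metric \cite{Hei}. Theorem~\ref{th:threshold} therefore yields the following.

\begin{corollary}\label{cor:threshold}
Let $M$ be a connected noncompact amenable Lie group with a left-invariant metric, or a homogeneous Hadamard manifold. Then invading solutions exist if and only if $c>h$. All solutions go extinct if $c<h$, and also if $c=h$ and $c^2>4f'(0)$.
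\end{corollary}

\begin{remark}
Both constants in Theorem~\ref{th:threshold}-(ii) are optimal on every $M$. If $0<f(s)\le f'(0)s$ in $(0,1)$, then $c=2\sqrt{f'(0)}$, and $E\ge0$ whenever $c\le2\sqrt{\lambda_0}$. On the other hand, given $c>h$, choose $\mc U$ with $|\partial\mc U|<c|\mc U|$. For small $\e$, the bistable reaction $\e^{-2}s(1-s)(2s-1+\e c)$ has speed $c$, and $6\e E$ tends to $|\partial\mc U|-c|\mc U|<0$ along the usual diffuse approximations of $\mathbf{1}_{\mc U}$ \cite{Mo}. Thus $c$ alone decides whether invasion is possible exactly when $h=2\sqrt{\lambda_0}$.
\end{remark}

For the remaining results, $M$ is a \emph{symmetric space}, by which we mean a simply connected, nonflat Riemannian symmetric space of nonpositive curvature. Euclidean factors are allowed. We use the standard notation of \cite{Hel}. Thus $K$ is the isotropy group of $o$ in the transvection group, $\mathfrak a\simeq\R^r$ is a maximal flat through $o$, and $r$ is the rank. The positive roots $\alpha\in\Sigma^+$ are regarded as vectors of $\mathfrak a$, with multiplicities $m_\alpha$, and
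$$\ap:=\{H\in\mathfrak a:\ \alpha\cdot H>0\text{ for all }\alpha\in\Sigma^+\},\qquad\delta:=\sum_{\alpha\in\Sigma^+}m_\alpha\alpha\ \in\ap.$$
The vector $\delta$ is usually written $2\rho$, and $h=2\sqrt{\lambda_0}=|\delta|$. Each $x\in M$ lies on the $K$-orbit of exactly one point $H_x\in\apc$, and $|H_x|=\dist(o,x)$.

\begin{theorem}\label{th:shape}
Let $M$ be a symmetric space, let $c>h$, and let $u$ be an invading solution. If $h<c'<c<c''$, then
$$\min_{|H_x+t\delta|\le c't}u(t,x)\to1\quad\text{and}\quad\sup_{|H_x+t\delta|\ge c''t}u(t,x)\to0\qquad\text{as }t\to+\infty.$$
\end{theorem}

The spreading set is thus $\mc W=\{v\in\apc:|v+\delta|<c\}$, and the spreading speed in the direction of a unit vector $\xi\in\apc$ is
$$c_\xi=\sqrt{c^2-h^2+(\delta\cdot\xi)^2}-\delta\cdot\xi.$$
Horospherical waves with unit normal $\nu\in\apc$ have speed $c-\delta\cdot\nu$, and $\mc W$ is the part of the chamber cut out by the half-spaces $\{v\cdot\nu<c-\delta\cdot\nu\}$. This is the counterpart of the Freidlin-G\"artner formula of periodic media \cite{FG,Ro}.

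To describe the front more precisely, let $r\ge2$ and $c>h$. For $H\neq0$, define $N(H)>0$ and the unit vector $\theta(H)$ by
$$H+N(H)\,\delta=cN(H)\,\theta(H).$$
Then $N(H)$ is the time at which $t\mc W$ reaches $H$, and $\theta(H)$ is its normal there. As $H$ runs over $\ap$, this normal runs over
$$\Omega:=\{\theta\in\mathbb S^{r-1}:\ \alpha\cdot\theta>\alpha\cdot\delta/c\ \text{ for all }\alpha\in\Sigma^+\}.$$
Let $\Pi$ be the stereographic projection from $-\delta/h$. The set $D:=\Pi(\Omega)\subset\R^{r-1}$ is a finite intersection of balls, hence bounded and convex. Let $\varphi>0$ be its principal Dirichlet eigenfunction, and put $X:=\Pi\circ\theta$ and
\begin{equation}\label{defZ}
\sigma(H):=\frac{r-1}c\ln N(H)-\frac2c\ln\varphi(X(H)),\qquad Z(t,H):=|H+t\delta|-ct+\sigma(H+\delta).
\end{equation}

\begin{theorem}\label{th:location}
Let $M$ be a symmetric space of rank $r\ge2$, let $c>h$, and assume Hypothesis~\ref{hyp:pushed}. For every invading solution $u$, there are $C,\kappa>0$ such that
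$$1-Ce^{\kappa Z(t,H_x)}\le u(t,x)\le Ce^{-cZ(t,H_x)/2}\qquad\text{for all }t\ge0\text{ and }x\in M.$$
\end{theorem}

Since $Z$ decreases in $t$ at a rate between $c-h$ and $c+h$, this gives the invasion time of every point of $M$ up to a bounded error.

For a unit vector $\xi\in\apc$, consider the cone
$$\mc C_\xi:=\{\eta\in\theta(\xi)^\perp:\ \alpha\cdot\eta>0\text{ for all }\alpha\in\Sigma^+\text{ such that }\alpha\cdot\xi=0\}.$$
Let $p(\xi)\ge0$ be the degree of the positive homogeneous harmonic function in $\mc C_\xi$ that vanishes on $\partial\mc C_\xi$. In particular $p(\xi)=0$ if $\xi\in\ap$, and $p(\xi)=1$ if $\xi$ lies on exactly one wall.

\begin{corollary}\label{cor:delay}
In the setting of Theorem~\ref{th:location}, fix $\lambda\in(0,1)$ and a unit vector $\xi\in\apc$. As $t\to+\infty$, the points $x$ such that $H_x\in\R_+\xi$ and $u(t,x)=\lambda$ satisfy
$$\dist(o,x)=c_\xi\,t-\frac{r-1+2p(\xi)}{\sqrt{c^2-h^2+(\delta\cdot\xi)^2}}\,\ln t+O(1).$$
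\end{corollary}

\begin{remark}
In rank $2$, the numerator is $1$ inside the chamber and $3$ on the walls. From rank $3$ on, it may depend on the reaction. If $M=\Hy^n\times\Hy^n\times\Hy^n$ and $\xi$ is tangent to one factor, then $\mc C_\xi$ is a plane sector and
$$p(\xi)=\pi\Big/\arccos\frac{(n-1)^2}{c^2-(n-1)^2}.$$
This takes every value in $(2,3)$ as $c$ ranges over $(h,+\infty)$.
\end{remark}

\subsubsection*{Strategy of the proofs and outline of the paper}

Section~\ref{sec:prelim} gathers comparison results and constructs a corrector associated with $\varphi$. Theorem~\ref{th:threshold} is proved in Section~\ref{sec:threshold}. There we complete a square in the energy as in \cite{Mo}, the square being that of the shape defect function of \cite{AHR}. Negative energies are produced by averaging against the exponential weight of the variational theory of fronts \cite{LMN}.

Section~\ref{sec:fronts} is the main step towards Theorem~\ref{th:location}. Away from the walls, the equation is a Euclidean one with drift $\delta$, and a Hopf-Cole transform turns the motion of a nearly flat front into a heat equation along the front. The walls act on this heat equation as an absorbing boundary, which explains the presence of $\varphi$. The errors of this approximation are not integrable in time near the walls, and the corrector absorbs them on all faces of the chamber at once. Correctors of a similar kind are used for random walks in cones \cite{DW}.

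In Sections~\ref{sec:lower} and~\ref{sec:upper}, these fronts are turned into sub- and supersolutions by means of the signed distance, as in \cite{Ch}, and of perturbations in the manner of \cite{FM,Rot}. The results on symmetric spaces are deduced in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

The letters $C$ and $\kappa$ denote positive constants that may change from line to line, and $A_1\asymp A_2$ means $\kappa A_2\le A_1\le CA_2$.

\subsection{One-dimensional profiles and local invasion}

We use the following classical phase-plane facts; see \cite[Section~4]{AW} and \cite{FM,Rot}.
\begin{itemize}
\item[(W1)] There holds $|U'|\le CU$. Under Hypothesis~\ref{hyp:pushed}, $1-U$ and $U'$ decay exponentially at $-\infty$, and $-U'/U\to\frac12\big(c+\sqrt{c^2-4f'(0)}\big)>\frac c2$ at $+\infty$.
\item[(W2)] Let $0<c'<c$. For every $\beta<1$ close enough to $1$, the solution of $\phi''+c'\phi'+f(\phi)=0$ with $\phi(0)=\beta$ and $\phi'(0)=0$ decreases until it reaches $0$ at some $s_*>0$, with $\phi'(s_*)<0$.
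\end{itemize}
We extend $\phi$ by $\beta$ on $(-\infty,0]$ and by $0$ on $[s_*,+\infty)$.

The first lemma is the usual sliding argument, with isometries in place of translations.

\begin{lemma}\label{lem:sliding}
Let $w$ be an admissible datum such that $\Delta_Mw+f(w)\ge0$ in the sense of distributions and $\max w>\vartheta$. Then the solution issued from $w$ is invading.
\end{lemma}

\begin{proof}
The solution increases to a steady state $w_\infty$ with $0<w_\infty\le1$. The identity component of the isometry group acts transitively. The set of its elements $\gamma$ such that $w\circ\gamma\le w_\infty$ is closed and nonempty. For such a $\gamma$ the inequality is strict, by the strong maximum principle. As $w$ has compact support, the set is also open. Hence $w_\infty\ge\max w>\vartheta$ in $M$, and comparison with the equation $\dot y=f(y)$ gives $w_\infty\equiv1$.
\end{proof}

\begin{lemma}\label{lem:local}
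Assume that an invading solution exists. There are $\beta_0\in(0,1)$ and $R_0\ge1$ with the following property. If $0\le u\le1$ solves \eqref{main} and $u(0,\cdot)\ge\beta_0$ in $B_{R_0}(y)$, then $u(t,\cdot)\to1$ in $B_R(y)$ for each $R$, uniformly with respect to $u$ and $y$. If in addition $M$ is a symmetric space and $f'(1)<0$, there are $C,\kappa_*>0$, independent of $u$ and $y$, such that
\begin{equation}\label{expconv}
u(\tau,x)\ge1-Ce^{-\kappa_*\tau}\quad\text{whenever }\dist(x,y)\le\kappa_*\tau.
\end{equation}
\end{lemma}

\begin{proof}
The first claim holds by homogeneity and comparison as soon as $\beta_0\mathbf 1_{B_{R_0}(o)}$ lies above an invading datum. For the second, increase $\beta_0$ so that $f(s)\ge\mu(1-s)$ in $[\beta_0,1]$ for some $\mu>0$. Let $T$ be such that $u\ge\beta_0$ in $[T,+\infty)\times B_{R_0+1}(y)$ for all such $u$ and $y$. By induction, $u\ge\beta_0$ in $[jT,+\infty)\times B_{R_0+j}(y)$ for all integers $j\ge1$.

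Let $\tau\ge2T$ and $R=\tau/(2T)$. For small $\e>0$, the function $w=\cosh(\e\dist(\cdot,y))$ satisfies $\Delta_Mw\le\mu w$, by Laplacian comparison. The maximum principle then gives $1-u\le e^{-\mu(t-\tau/2)}+w/\cosh(\e R)$ in $[\tau/2,\tau]\times B_R(y)$, and \eqref{expconv} follows.
\end{proof}

\subsection{Some geometric facts about symmetric spaces}

The map $x\mapsto H_x$ is $1$-Lipschitz, and it is smooth where $H_x\in\ap$. Moving within a flat through $o$ and $x$, one sees that
\begin{equation}\label{lift}
\text{for all }x\in M\text{ and }H'\in\apc,\text{ there is }y\in M\text{ with }H_y=H'\text{ and }\dist(x,y)=|H_x-H'|.
\end{equation}
A $K$-invariant function on $M$ restricts to a function on $\mathfrak a$ which is invariant under the reflections in the hyperplanes $\alpha^\perp$. By the formula for the radial part of $\Delta_M$ \cite[Chapter~II, \S3]{Hel}, equation \eqref{main} for a function $w(t,H_x)$ reads $\mc P[w]=b\cdot\nabla w$ in $\ap$, where
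$$\mc P[w]:=\partial_tw-\Delta w-\delta\cdot\nabla w-f(w),\qquad b(H):=\sum_{\alpha\in\Sigma^+}m_\alpha\big(\coth(\alpha\cdot H)-1\big)\alpha,$$
and $\Delta$ is the Euclidean Laplacian. The concave function
$$d(H):=\min_{\alpha\in\Sigma^+}\alpha\cdot H$$
measures the distance to the walls, and $|b|\le Ce^{-2d}$ where $d\ge1$.

\begin{lemma}\label{lem:radial}
Let $u$ be a $K$-invariant solution, and let $\mc O$ be relatively open in $(0,+\infty)\times\apc$. Let $\bar u\ge0$ be continuous in $[0,+\infty)\times\apc$ and of class $C^{1,2}$ in $\mc O$, with $u\le\bar u$ outside $\mc O$. Assume that, at the points $(t,H)$ of $\mc O$,
$$\mc P[\bar u]\ge b\cdot\nabla\bar u\ \text{ if }H\in\ap,\qquad\alpha\cdot\nabla\bar u<0\ \text{ if }\alpha\in\Sigma^+\text{ and }\alpha\cdot H=0.$$
Then $u\le\bar u$ everywhere.
\end{lemma}

\begin{proof}
Otherwise, for $\mu>\|f'\|_\infty$ and some $T$, the function $e^{-\mu t}(u-\bar u)$ attains a positive maximum over $[0,T]\times\apc$, at a point $(t,H)\in\mc O$. The differential inequality excludes $H\in\ap$. So the positive roots orthogonal to $H$ form a nonempty positive system, and their sum $\zeta$ has a positive product with each of them. Then $H+s\zeta\in\ap$ for small $s>0$. But at $(t,H)$ we have $\zeta\cdot\nabla u=0$ by symmetry, and $\zeta\cdot\nabla\bar u<0$. This contradicts maximality.
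\end{proof}

Let now $r\ge2$ and $c>h$. The maps $N$ and $X$ are smooth near $\apc\setminus\{0\}$, and homogeneous of degrees $1$ and $0$. With $v:=H/N=c\theta-\delta$, we have
\begin{equation}\label{Nv}
v\cdot\nabla N=1,\qquad v\cdot\nabla X=0,\qquad v\cdot\theta\ge c-h,\qquad(c-h)|N-t|\le\big||H+t\delta|-ct\big|.
\end{equation}
Write $\nabla_\perp$ for the projection of the gradient onto $\theta(H)^\perp$, and $\Delta_\perp$ for the trace of the Hessian on $\theta(H)^\perp$. The level set $\{N=s\}$ is the sphere $\{|H+s\delta|=cs\}$, whose normal is $\theta$. Hence $\nabla_\perp N=0$, and the restriction of $X$ to this sphere is conformal. Consequently there is a function $\mu_X\asymp1$ in $\ap$ such that, for smooth functions $w,\tilde w$ on $D$,
\begin{equation}\label{conformal}
\nabla_\perp(w\circ X)\cdot\nabla_\perp(\tilde w\circ X)=\frac{\mu_X}{N^2}\nabla w\cdot\nabla\tilde w,\qquad\Delta_\perp(w\circ X)=\frac{\mu_X}{N^2}\Delta w+O\Big(\frac{|\nabla w|}{N^2}\Big).
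\end{equation}
Finally, let $d_D$ be the distance to $\partial D$. Since $\alpha\cdot H/N=c\,\alpha\cdot\theta-\alpha\cdot\delta$ and $0<\alpha\cdot\delta<c|\alpha|$,
\begin{equation}\label{dD}
d_D(X(H))\asymp d(H)/N(H)\quad\text{in }\ap.
\end{equation}

\subsection{A corrector for the principal eigenfunction}

Set $\omega:=\ln\varphi$ and $\mc L:=\Delta+2\nabla\omega\cdot\nabla$ in $D$. If $\lambda_D$ is the principal eigenvalue, then
\begin{equation}\label{omega}
\Delta\omega+|\nabla\omega|^2=-\lambda_D,\qquad|\nabla^j\omega|\le Cd_D^{-j}\ \ (j=1,2,3),\qquad|\omega|\le C(1+|\ln d_D|).
\end{equation}
The derivative bounds come from the Harnack inequality and interior estimates. The last bound follows by integration along segments issued from a fixed point of $D$. Since $D$ is convex, $\omega$ is concave \cite{BL}.

\begin{lemma}\label{lem:corrector}
There is a smooth function $g_0$ in $D$ such that
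$$g_0\asymp d_D^{-1/2},\qquad|\nabla^jg_0|\le Cd_D^{-j-1/2}\ \ (j=1,2),\qquad\mc Lg_0\le C-\kappa\,d_D^{-5/2}.$$
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{gradlower}
|\nabla\omega|\ge\kappa/d_D\quad\text{near }\partial D.
\end{equation}
Fix $x\in D$, let $\varrho=d_D(x)$, and extend $\varphi$ by $0$ outside $D$. By concavity of $\omega$, we have $\varphi\le m:=\varphi(x)e^{2\varrho|\nabla\omega(x)|}$ in the ball of center $x$ and radius $2\varrho$. In this ball $\Delta\varphi\ge-\lambda_Dm$ in the sense of distributions, and $\varphi$ vanishes on a fixed fraction of it because $D$ is convex. The mean value inequality gives $\varphi(x)\le(1-\kappa+C\varrho^2)m$, which implies \eqref{gradlower}.

Place the origin at a maximum point of $\varphi$, and define
$$\omega_s(x):=\omega(e^{-s}x),\qquad g_1:=\int_0^1(\omega_s-\omega)\,s^{-3/2}\,ds.$$
By concavity, $g_1\ge0$ and $d_D(e^{-s}x)\ge\kappa(d_D(x)+s)$ for $s\in[0,1]$. Hence $|\nabla^j\partial_s\omega_s|\le C(d_D+s)^{-j-1}$, and integration gives $|\nabla^jg_1|\le Cd_D^{-j-1/2}$ for $j=0,1,2$. Since $\Delta\omega_s+|\nabla\omega_s|^2=-\lambda_De^{-2s}$, we have
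$$\mc L(\omega_s-\omega)=\lambda_D(1-e^{-2s})-|\nabla\omega_s-\nabla\omega|^2.$$
Now $|\nabla\omega_s|\le C/s$. So, by \eqref{gradlower}, $|\nabla\omega_s-\nabla\omega|\ge\kappa/d_D$ near $\partial D$ whenever $s$ exceeds a large multiple of $d_D$. Integrating in $s$, we get $\mc Lg_1\le C-\kappa d_D^{-5/2}$.

If $\varrho=d_D(x)$ is small, the function $w(y)=\e\varrho^{-1/2}(1-4|y-x|^2/\varrho^2)$ satisfies $\mc Lw\ge-C\e\varrho^{-5/2}\ge\mc Lg_1$ for $|y-x|<\varrho/2$, with $\e>0$ small and independent of $x$. The maximum principle yields $g_1(x)\ge\e\varrho^{-1/2}$. Thus $g_0:=g_1+1$ has the required properties.
\end{proof}

\section{The invasion threshold: proof of Theorem~\ref{th:threshold}}\label{sec:threshold}

We use repeatedly that \eqref{main} is a gradient flow: $\frac{d}{dt}E(u)=-\int_M(\partial_tu)^2$ for $t>0$.

\begin{proof}[Proof of (i)]
Suppose that $E$ takes a negative value. By density, it does so in $H^1_0(\mc U)$ for some smooth bounded domain $\mc U$. A minimizer $w$ among the functions of $H^1_0(\mc U)$ with values in $[0,1]$ solves $\Delta_Mw+f(w)=0$ in $\mc U$, and $w<1$ by the strong maximum principle. Since $E(w)<0$, we have $\max w>\vartheta$. Lemma~\ref{lem:sliding} applies to $w$, extended by $0$.

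Conversely, let $u$ be invading, with $u_0$ supported in $B_R(o)$. Choose $T$ such that $u(T,\cdot)>\max u_0$ in $\overline{B_{R+1}(o)}$. For small $\e>0$, the same holds for the solution $u^\e$ with datum $u_0$ and reaction $f(s)-\e s(1-s)$. An isometry $\gamma$ with $\dist(o,\gamma o)\le j$ is a product of $j$ isometries that move $o$ by at most $1$. Comparison then gives $u^\e(jT,\cdot)\ge u_0\circ\gamma^{-1}$, whence $u^\e(jT,\cdot)\ge\max u_0$ in $B_{j-R}(o)$. The energy of the modified equation,
$$E(u^\e)+\e\int_M\Big(\frac{(u^\e)^2}2-\frac{(u^\e)^3}3\Big),$$
is nonincreasing in time. As $M$ has infinite volume, $E(u^\e(jT,\cdot))\to-\infty$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $2\sqrt{\lambda_0}<c'<c$ and let $\phi$ be as in (W2). In $(-\infty,s_*)$, the derivative of $e^{c's}(\frac12\phi'^2+F(\phi))$ is $c'e^{c's}(F(\phi)-\frac12\phi'^2)$. Therefore
$$0<I_1:=\frac12\int_\R e^{c's}\phi'^2\,ds<\int_\R e^{c's}F(\phi)\,ds=:I_2.$$
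Choose a compactly supported Lipschitz function $\eta\ge0$ with $4\int_M|\nabla\eta|^2<c'^2\int_M\eta^2$. The functions $w_s:=\phi(-\frac2{c'}\ln\eta-s)$ are Lipschitz and compactly supported. By Fubini's theorem,
$$\int_\R e^{-c's}E(w_s)\,ds=\frac{4I_1}{c'^2}\int_M|\nabla\eta|^2-I_2\int_M\eta^2<0.$$
So $E(w_s)<0$ for some $s$, and (i) applies.

For the second claim, define $P>0$ in $(0,1)$ by $P(U)=-U'$, with $P(0)=P(1)=0$, and let $Q(s):=\int_0^sP$. Equation \eqref{wave} reads $f=P(c-P')$, so that $F=cQ-P^2/2$. By (W1), $Q(w)\in W^{1,1}(M)$ for all $w\in H^1(M)$ with $0\le w\le1$, and the coarea formula gives $\int_M|\nabla Q(w)|\ge h\int_MQ(w)$. Hence
\begin{equation}\label{square}
E(w)\ge\frac12\int_M\big(|\nabla w|-P(w)\big)^2+(h-c)\int_MQ(w).
\end{equation}
If $c\le h$, then $E\ge0$, and (i) applies again.
\end{proof}

\begin{proof}[Proof of (iii)]
Here $\lambda_0>0$. Fix $\mu\in(0,\lambda_0)$ and $s_0\in(0,1)$ such that $f'\le\mu$ in $[0,s_0]$.

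\emph{Step 1: if the volume of $\{u(t,\cdot)\ge s_0\}$ stays bounded for large $t$, then $u$ goes extinct.} We have
$$E(u)\ge\frac12\int_M\big(|\nabla u|^2-\mu u^2\big)-C\,|\{u\ge s_0\}|.$$
So $u(t,\cdot)$ is bounded in $H^1(M)$ for large $t$, and $\partial_tu\in L^2((1,+\infty)\times M)$. Suppose that $u$ does not go extinct. Composing with isometries and passing to the limit along a sequence of times, we get a steady state $w\in H^1(M)$ with $0<w<1$. It tends to $0$ at infinity, and $\max w>\vartheta$ because $\int_Mf(w)w=\int_M|\nabla w|^2>0$.

Choose an isometry $\gamma$ with $w\circ\gamma\not\equiv w$. These two functions have the same $L^2$ norm, so they are not ordered. By the strong maximum principle, $\max(w,w\circ\gamma)$ is a subsolution but not a solution, and the solution issued from it has a positive time derivative. Its value $w_1$ at time $1$ belongs to $H^1(M)$, tends to $0$ at infinity, and satisfies $w<w_1<1$ and $\Delta_Mw_1+f(w_1)>0$.

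In a smooth bounded domain $\mc U_R\supset B_R(o)$, let $\zeta_R\ge0$ solve $\Delta_M\zeta_R+\mu\zeta_R=0$, with $\zeta_R=w_1$ on $\partial\mc U_R$. Since $\mu<\lambda_0$, we have $\|\zeta_R\|_{H^1(\mc U_R)}\le C\|w_1\|_{H^1(M\setminus B_{R-1}(o))}$. Thus $\zeta_R\to0$ locally uniformly as $R\to+\infty$. Wherever $w_2:=w_1-\zeta_R$ is positive,
$$\Delta_Mw_2+f(w_2)=\big[\Delta_Mw_1+f(w_1)\big]+\big[\mu\zeta_R-f(w_1)+f(w_1-\zeta_R)\big].$$
Both brackets are nonnegative where $w_1\le s_0$. On the compact set $\{w_1\ge s_0\}$, the sum is positive for large $R$. For such $R$, Lemma~\ref{lem:sliding} applies to $\max(w_2,0)$, extended by $0$. This contradicts (ii).

\emph{Step 2: $\limsup_{t\to+\infty}\max_Mu(t,\cdot)<1$.} The reaction $(1-\e)f$ has speed $c\sqrt{1-\e}<h$. By \eqref{square} and Step~1, all its solutions go extinct. If the claim failed, the Harnack inequality for $1-u$ would provide $T>0$ and an isometry $\gamma$ such that $u(T,\cdot)>\max u_0$ in $\gamma(\mathrm{supp}\,u_0)$. For small $\e$, this would persist for the solution $u^\e$ with reaction $(1-\e)f$. Then $u^\e(jT,\cdot)\ge u_0\circ\gamma^{-j}$ for all $j$, a contradiction.

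\emph{Step 3: conclusion.} For large $t$, we have $u\le m$ for some $m\in(s_0,1)$. Let $p_0:=\min_{[s_0,m]}P>0$. If $u(t,x)\ge s_0$, follow the gradient line of $u(t,\cdot)$ upwards from $x$. Within a length $2/p_0$ it meets a point where $|\nabla u|\le p_0/2$, hence where $P(u)-|\nabla u|\ge p_0/2$. By uniform continuity, the integral of $(|\nabla u|-P(u))^2$ over $B_{1+2/p_0}(x)$ is at least some $\kappa>0$. By \eqref{square}, there can only be a bounded number of disjoint such balls. So $\{u(t,\cdot)\ge s_0\}$ has bounded volume, and Step~1 applies.
\end{proof}

\section{Approximate fronts}\label{sec:fronts}

In this section, $M$ is a symmetric space of rank $r\ge2$, $c>h$, and Hypothesis~\ref{hyp:pushed} holds. For a function $z(t,H)$ with $\nabla z\ne0$, set
$$\mc G[z]:=\partial_tz-\delta\cdot\nabla z+c|\nabla z|-\tr\big((I-\nu\otimes\nu)D^2z\big),\qquad\nu:=\nabla z/|\nabla z|.$$
The equation $\mc G[z]=0$ says that the level sets of $z$ move with normal velocity $c-\delta\cdot\nu$ minus their mean curvature. We construct a strict subsolution and a strict supersolution of this motion, both within a bounded distance of $Z$.

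\subsection{The phases}

Let $g:=N^{-1/2}\,g_0\circ X$ and $q_0:=d^{-5/2}+N^{-5/4}$. For $B>0$, let $k:=g-BN^{-1/4}$. In the region $d\ge\min(1,d(\delta))$, it follows from \eqref{dD}, \eqref{omega} and Lemma~\ref{lem:corrector} that
\begin{equation}\label{bounds}
\begin{gathered}
-C\le\sigma\le C\ln(2+N),\qquad|\nabla\sigma|\le Cd^{-1},\qquad|D^2\sigma|\le Cd^{-2},\qquad g\asymp d^{-1/2},\\
|k|\le C,\qquad|\nabla k|\le C(d^{-3/2}+N^{-5/4}),\qquad|v\cdot\nabla k|\le CN^{-1},\qquad|D^2k|\le Cq_0.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:linear}
One can fix $B$ so that, wherever $d\ge1$ and $N$ is large enough,
\begin{gather}
v\cdot\nabla\sigma-\frac{r-1}{cN}+\frac c2|\nabla_\perp\sigma|^2-\Delta_\perp\sigma=O\Big(\frac1{Nd}\Big),\label{eqsigma}\\
\mc Mk:=v\cdot\nabla k+c\,\nabla_\perp\sigma\cdot\nabla_\perp k-\Delta_\perp k\ge\kappa q_0.\label{eqk}
\end{gather}
\end{lemma}

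\begin{proof}
The first two terms in \eqref{eqsigma} cancel, by \eqref{Nv}. We have $\nabla_\perp\sigma=-\frac2c\nabla_\perp(\omega\circ X)$. So, by \eqref{conformal}, the other two add up to $\frac{2\mu_X}{cN^2}(|\nabla\omega|^2+\Delta\omega)+O(\frac1{Nd})$, and \eqref{omega} gives \eqref{eqsigma}. In the same way,
$$\mc Mg=-\mu_XN^{-5/2}\mc Lg_0+O(d^{-1/2}N^{-1})\ge\kappa d^{-5/2}-Cd^{-1/2}N^{-1},$$
while $\mc M(-N^{-1/4})=\frac14N^{-5/4}+O(N^{-9/4})$. Since $d^{-1/2}N^{-1}=(d^{-5/2})^{1/5}(N^{-5/4})^{4/5}$, Young's inequality gives \eqref{eqk} for large $B$.
\end{proof}

Three parameters are now chosen, in this order: $\Lambda\ge1$, which will be fixed in Section~\ref{sec:lower}; a large $L$; and a large initial time $t_0$. The constants $C,\kappa$ may depend on $\Lambda$ but not on $L$ or $t_0$, whereas $C_L$ may also depend on $L$. We write $o(1)$ for quantities that are uniformly as small as we wish for $t\ge t_0$, provided $L$ is large and then $t_0$ is large depending on $L$. Set
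$$A:=\Lambda L^{3/2},\qquad z_a(t,H):=|H+t\delta|-ct+\sigma(H)+a\,k(H)\quad\text{for }a\in\{A,-1\}.$$
The large amplitude $A$ makes the lower front bend away from the walls at $d\approx L$.

\begin{proposition}\label{pro:phase}
At the points where $t\ge t_0$, $d\ge L/2$ and $z_a=0$,
$$a^{-1}\mc G[z_a]\ge\kappa q_0\qquad\text{and}\qquad|D^2z_a|^2=o(|a|q_0).$$
\end{proposition}

\begin{proof}
At such a point, \eqref{Nv} and \eqref{bounds} give $|N-t|\le C\ln N$. Hence $|a|q_0=o(1)$, and
$$|H+t\delta|=cN+O(\ln N),\qquad e:=\frac{H+t\delta}{|H+t\delta|}=\theta+O\Big(\frac{\ln N}N\Big).$$
Young's inequality gives $d^{-1}N^{-3/4}\le q_0$. Recalling that $d\le CN$, we deduce
\begin{equation}\label{small}
C_L\frac{\ln N}{Nd}+C_L\frac{\ln N}{N^2}+d^{-3}=o(q_0).
\end{equation}
Write $\eta=\nabla\sigma$ and $\zeta=a\nabla k$, so that $\nabla z_a=e+\eta+\zeta$. By \eqref{bounds}, $|\zeta|\le\min(C,C_L/d)$ and $|v\cdot\zeta|\le C_L/N$. Thus $v\cdot\nabla z_a\ge c-h-o(1)$, and $\kappa\le|\nabla z_a|\le C$. Moreover,
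\begin{equation}\label{hess}
|D^2z_a|\le C\big(N^{-1}+d^{-2}+|a|q_0\big),
\end{equation}
which gives the second claim.

The first-order part of $\mc G[z_a]$ equals $-c-\delta\cdot(\eta+\zeta)+c|e+\eta+\zeta|$. Replacing $e$ by $\theta$ changes it by $O(|e-\theta|\,|\eta+\zeta|)=o(q_0)$. It then becomes
$$v\cdot(\eta+\zeta)+cJ(\eta+\zeta),\qquad\text{where }J(y):=|\theta+y|-1-\theta\cdot y.$$
Write $J(\eta+\zeta)=J(\eta)+\nabla J(\eta)\cdot\zeta+\mc R$. By Taylor's formula,
$$J(\eta)=\tfrac12|\nabla_\perp\sigma|^2+O(d^{-3}),\qquad\nabla J(\eta)=\nabla_\perp\sigma+O(d^{-2}),$$
and $d^{-2}|\zeta|=o(|a|q_0)$. For the second-order part, we have $|\nu-\theta|\le C(|e-\theta|+|\eta|+|\zeta|)$, so \eqref{small} and \eqref{hess} give
$$\tr\big((I-\nu\otimes\nu)D^2z_a\big)=\frac{r-1}{cN}+\Delta_\perp\sigma+a\Delta_\perp k+O\big(|\zeta|\,|D^2z_a|\big)+o(|a|q_0).$$
Together with \eqref{eqsigma}, this yields
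\begin{equation}\label{expansion}
\mc G[z_a]=a\,\mc Mk+c\,\mc R+O\big(|\zeta|\,|D^2z_a|\big)+o(|a|q_0).
\end{equation}

If $a=-1$, then $|\zeta|^2=o(q_0)$ and $|\mc R|\le C|\zeta|^2$, so \eqref{eqk} concludes.

If $a=A$, then $\zeta$ is not small and we use the convexity of $J$. Let $n$ be the unit vector along $\theta+\eta$, let $y=\theta+\eta+\zeta$, and let $\zeta'$ be the component of $\zeta$ orthogonal to $n$. Then $\mc R=|y|-n\cdot y\ge|\zeta'|^2/(2|y|)$. Since $v\cdot n\ge(c-h)/2$, we also have $|\zeta|\le C(|\zeta'|+|v\cdot\zeta|)$. Therefore $\mc R\ge\kappa|\zeta|^2-C_LN^{-2}$. The two middle terms of \eqref{expansion} thus add up to at least $-C|D^2z_a|^2-C_LN^{-2}=o(Aq_0)$, and \eqref{eqk} concludes again.
\end{proof}

\subsection{The profiles}

Let $\delta_1:=\delta/d(\delta)$, so that $d(H+s\delta_1)\ge d(H)+s$ for $s\ge0$. Define
$$z^-(t,H):=z_A(t,H)\ \text{ in }\mc D^-:=\{d\ge L\},\qquad z^+(t,H):=z_{-1}(t,H+L\delta_1)\ \text{ in }\mc D^+:=\apc.$$
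When dealing with $z^+$, the functions $d$, $N$, $\theta$ and $q_0$ are evaluated at $H+L\delta_1$. We drop the superscript $\pm$ when it is clear. In both cases, we use the weight and the length
$$q:=q_1+(t+\delta\cdot H)^{-5/4},\qquad q_1:=\sum_{\alpha\in\Sigma^+}\big((\alpha\cdot H)^2+L^2\big)^{-5/4},\qquad\ell:=q^{-1/10}.$$
We have $q=o(1)$ and $|\partial_tq|+|\nabla q|+|D^2q|\le Cq^{7/5}=o(q)$, so the same derivatives of $\ell$ are $o(1)$. Also $\ell\le Cd^{1/4}$, $\ell\le(t+\delta\cdot H)^{1/8}$, and $A\ell q=o(1)$.

Call \emph{tube} the set of $(t,H)$ with $t\ge t_0$, $H\in\mc D^\pm$ and $|z^\pm|\le2\ell$. Let $\psi^\pm(t,\cdot)$ be the signed distance to $\{z^\pm(t,\cdot)=0,\ d>L/2\}$, with the sign of $z^\pm$, and set
$$S:=\partial_t\psi-\Delta\psi-\delta\cdot\nabla\psi+c,\qquad\text{so that}\quad\mc P[U(\psi)]=U'(\psi)\,S.$$

\begin{lemma}\label{lem:tube}
In the tube, $\psi$ is smooth, $|\psi|\asymp|z|$, the derivatives $\partial_t,\nabla,D^2$ of $\psi$ and $z$ are bounded by $C$, and
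\begin{equation}\label{S}
S^-\ge Aq\,\big(\kappa-o(1)|\psi|\big),\qquad S^+\le-q\,\big(\kappa-o(1)|\psi|\big).
\end{equation}
Moreover, $\psi^+=(1+o(1))z^+$ and $\nabla\psi^+=\theta+o(1)$ in the tube. Wherever $-2\ell\le z^+\le\sqrt t$,
\begin{equation}\label{zplus}
\nabla z^+=\theta+o(1),\qquad D^2z^+=o(1),\qquad\partial_tz^+-\delta\cdot\nabla z^+=-c+o(1).
\end{equation}
\end{lemma}

\begin{proof}
If $-2\ell\le z\le\max(2\ell,\sqrt t)$, then \eqref{Nv} and \eqref{bounds} give $N=(1+o(1))t$. This implies $q\asymp q_0$, and also \eqref{zplus}.

Let $(t,H)$ be in the tube, and consider a ball centered at $H$ whose radius is a large fixed multiple of $\ell$. Since $\ell\le Cd^{1/4}$, this ball lies in $\{d>L/2\}$, and $d$ and $N$ vary in it by factors $1+o(1)$. As in the previous proof, $\kappa\le|\nabla z|\le C$ and \eqref{hess} hold there, whence $\ell|D^2z|=o(1)$. So $\nabla z$ is constant in the ball up to $o(1)$, and the zero set of $z$ crosses the ball as a graph with principal curvatures $\varkappa_i=o(1/\ell)$.

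It follows that $H$ has a unique nearest point $H_*$ on this set, that $\psi$ is smooth near $(t,H)$, and that $\psi=(1+o(1))z/|\nabla z|$. The usual formulas read
$$\nabla\psi=\nu,\qquad\partial_t\psi=\partial_tz/|\nabla z|,\qquad\Delta\psi=\sum_i\frac{\varkappa_i}{1+\psi\varkappa_i},$$
with $z$, $\nu$ and $\varkappa_i$ evaluated at $(t,H_*)$. Hence $S=\mc G[z]/|\nabla z|+O(|\psi|\,|D^2z|^2)$, with the same convention, and Proposition~\ref{pro:phase} gives \eqref{S}.
\end{proof}

Fix a smooth even function $\chi$, nonincreasing in $\R_+$, equal to $1$ in $[-1,1]$ and supported in $(-2,2)$. For $t\ge t_0$ and $H\in\mc D^\pm$, set
$$\Psi^\pm:=\chi(z/\ell)\,U(\psi)+\big(1-\chi(z/\ell)\big)\mathbf 1_{\{z<0\}}.$$
Fix also a smooth nonincreasing function $\Theta$, equal to $1$ in $(-\infty,0]$ and to $e^{-cs/2}$ in $[1,+\infty)$. By (W1),
\begin{equation}\label{decay}
|U(s)-\mathbf 1_{\{s<0\}}|+|U'(s)|+|U''(s)|\le Ce^{-\kappa|s|}\Theta(s).
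\end{equation}
Since $e^{-\kappa\ell}=o(q)$, Lemma~\ref{lem:tube} shows that the cut-off is harmless:
\begin{equation}\label{cutoff}
\Psi-\mathbf 1_{\{z<0\}}\text{ and its derivatives }\partial_t,\nabla,D^2\text{ are }o(q)\Theta(z)\text{ where }z^-\le-\ell,\text{ resp. }|z^+|\ge\ell.
\end{equation}
Finally, let $V:=-\Theta''-c\Theta'-f'(U)\Theta$. The ratio $V/\Theta$ tends to $-f'(1)>0$ at $-\infty$ and to $c^2/4-f'(0)>0$ at $+\infty$. As $U'<0$, for each $\kappa_1>0$ there are $\e,\kappa_2>0$ such that
\begin{equation}\label{gap}
\kappa_1|U'|+\e V\ge\kappa_2\Theta\quad\text{in }\R.
\end{equation}

\section{Lower estimates}\label{sec:lower}

Here $M$ is a symmetric space, $c>h$, and $u$ is an invading solution. The constants $\beta_0$, $R_0$ and $\kappa_*$ are those of Lemma~\ref{lem:local}. The first estimate transports the compactly supported subsolutions of \cite{AW} into the chamber.

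\begin{proposition}\label{pro:lower1}
If $h<c'<c$, then $\min_{|H_x+t\delta|\le c't}u(t,x)\to1$ as $t\to+\infty$.
\end{proposition}

\begin{proof}
Take $c'<c_1<c_2<c$, and let $\phi$ be given by (W2) with speed $c_2$ and $\beta>\max(\beta_0,\vartheta)$. Choose $R\ge R_0$, and then $H_1\in\ap$ far from the walls, so that the $(R+s_*)$-neighborhood of $H_1+\apc$ lies in $\{d\ge1\}$ and $\frac{r-1}R+|b|\le c_2-c_1$ there. Since $\phi'\le0$, for every $v\in\apc$ with $|v+\delta|\le c_1$ the function
$$\phi\big(|H_x-H_1-tv|-R\big)$$
is a generalized subsolution of \eqref{main}. At $t=0$ it lies below $u(T,\cdot)$, for some $T$ independent of $v$. Hence $u(T+t,\cdot)\ge\beta_0$ in $B_{R_0}(y)$ whenever $H_y=H_1+tv$.

Fix $\tau>0$. If $t$ is large and $|H_x+t\delta|\le c't$, we may take $v=H_x/(t-T-\tau)$. By \eqref{lift}, $u(t-\tau,\cdot)\ge\beta_0$ in a ball $B_{R_0}(y)$ with $\dist(x,y)=|H_1|$. As $\tau$ is arbitrary, Lemma~\ref{lem:local} concludes.
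\end{proof}

\begin{proposition}\label{pro:lower2}
In the setting of Theorem~\ref{th:location}, $u(t,x)\ge1-Ce^{\kappa Z(t,H_x)}$ for some $C,\kappa>0$.
\end{proposition}

\begin{proof}
Write $z=z^-$. For $t\ge t_0$ and $H\in\mc D^-$, define
$$\underline u:=\max\big(\Psi^--\e Aq\,\Theta(\psi),\,0\big)\ \text{ if }z\le\ell,\qquad\underline u:=0\ \text{ if }z>\ell,$$
where $\Theta(\psi)$ means $1$ if $z\le0$, and $\e>0$ is fixed below, independently of $L$ and $t_0$. By \eqref{decay}, $U(\psi)=o(q)\Theta(\psi)$ where $z=\ell$. So $\underline u$ is continuous. Its support is bounded on bounded time intervals.

\emph{Step 1: $\mc P[\underline u]\le b\cdot\nabla\underline u$ where $\underline u>0$.} The right-hand side is $O(e^{-2d})\Theta(\psi)=o(q)\Theta(\psi)$. Where $z\le-\ell$, \eqref{cutoff} gives $\mc P[\underline u]=\e Aq\,(f'(1)+o(1))$, which suffices. Where $|z|\le\ell$, with the profiles evaluated at $\psi$,
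$$\mc P[\underline u]=(U'-\e Aq\,\Theta')\,S-\e Aq\,V+o(Aq)\,\Theta.$$
We claim that $\e Aq|\Theta'|\le m|U'|$ for a fixed $m<1$. For $\psi$ larger than a constant, this follows from (W1), because $\underline u>0$ gives $\e Aq|\Theta'|<\frac c2U$. For smaller $\psi$, it holds because $Aq=o(1)$ and $\Theta'=0$ in $\R_-$. Using \eqref{S} and \eqref{decay}, we obtain
$$\mc P[\underline u]\le-Aq\,\big(\kappa_1|U'|+\e V-o(1)\Theta\big),$$
with $\kappa_1>0$ independent of $\e$. We now fix $\e$ by \eqref{gap}, and the inequality follows.

\emph{Step 2: there is $T$ such that}
\begin{equation}\label{below}
u(t+T,x)\ge\underline u(t,H_x)\quad\text{whenever }t\ge t_0\text{ and }d(H_x)\ge L.
\end{equation}
The difficulty is the lateral boundary $d=L$. There $Aq\ge\kappa/L$, and $\underline u\le\frac12$ if $z\ge0$. So $\underline u\le1-\kappa_3/L$ on this boundary, with $\kappa_3>0$ independent of $L$.

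By \eqref{bounds}, there are $\Lambda_0\ge1$ and $\kappa_0>0$, independent of $\Lambda$ and $L$, such that
$$g(H')-g(H)\le-\kappa_0L^{-1/2}\quad\text{if }d(H)=L\text{ and }d(H')\ge\Lambda_0L.$$
Set $\tau:=\Lambda_0L|\delta_1|/\kappa_*$. As $u$ is invading, we can choose $T$ so that \eqref{below} holds for $t\in[t_0,t_0+\tau]$, and so that $u(t+T,x)\ge1-\kappa_3/L$ whenever $t\ge t_0$ and $N(H_x)\le L^3$.

Assume that \eqref{below} holds at a time $t-\tau\ge t_0$. Let $H=H_x$ satisfy $d(H)=L$, $N(H)\ge L^3$ and $\underline u(t,H)>0$. Every $H'$ within distance $R_0$ of $H+\Lambda_0L\delta_1$ satisfies $d(H')\ge\Lambda_0L$. Therefore
$$z(t-\tau,H')-z(t,H)\le C_0L-\kappa_0\Lambda L+B\Lambda L^{3/4}.$$
The first term bounds the variation of $|H+t\delta|-ct+\sigma$, with $C_0$ independent of $\Lambda$ and $L$. The other two bound that of $Ak$. We now fix $\Lambda:=\max(1,(C_0+2)/\kappa_0)$, so that the right-hand side is at most $-L$ for large $L$.

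We have $z(t,H)\le\ell(t,H)$, and $\ell\le CL^{1/4}$ at both points. Hence $z\le-2\ell$ at $(t-\tau,H')$, and $\underline u=1-\e Aq\ge\beta_0$ there. By \eqref{lift}, $u(t-\tau+T,\cdot)\ge\beta_0$ in a ball $B_{R_0}(y)$ with $\dist(x,y)=\kappa_*\tau$. For large $L$, \eqref{expconv} then gives
$$u(t+T,x)\ge1-Ce^{-\kappa_*\tau}\ge1-\kappa_3/L\ge\underline u(t,H).$$
Thus, if \eqref{below} holds up to a time $t_1\ge t_0+\tau$, it holds on the lateral boundary up to time $t_1+\tau$. By Step~1 and the comparison principle, it then holds everywhere up to that time. Induction proves \eqref{below}.

\emph{Step 3: conclusion.} All parameters are now fixed, and the constants may depend on them. If $H'$ is within distance $R_0$ of $H_x+2L\delta_1$, then $z(t-T,H')\le Z(t,H_x)+C$ by \eqref{bounds}. Also $Z\ge-ct-C$, and $\underline u\ge U(\kappa z)-(1-\beta_0)/2$ where $z<0$. So there is $C_*$ such that $Z(t,H_x)\le-C_*$ forces $t\ge t_0+T$ and $u(t,\cdot)\ge\beta_0$ in a ball $B_{R_0}(y)$ with $\dist(x,y)=2L|\delta_1|$.

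If $Z(t,H_x)=-C_*-(c+h)s$ with $s>0$, this applies at time $t-s$. For large $s$, \eqref{expconv} gives $u(t,x)\ge1-Ce^{-\kappa_*s}$. In the remaining range the claim is trivial after increasing $C$.
\end{proof}

\section{Upper estimates}\label{sec:upper}

Here $M$ is a symmetric space and $u$ is any solution. By enlarging its datum, we may assume that $u$ is $K$-invariant.

\begin{proposition}\label{pro:upper1}
There is $C$ such that $u(t,x)\le U(|H_x+t\delta|-ct-C)$ for all $t\ge0$ and $x\in M$.
\end{proposition}

\begin{proof}
Choose $C$ such that $u_0(x)\le U(|H_x|-C)$. For a unit vector $\nu\in\ap$, the function $\bar u=U(\nu\cdot(H+t\delta)-ct-C)$ satisfies $\mc P[\bar u]=0$, and $\alpha\cdot\nabla\bar u<0$ for all $\alpha\in\Sigma^+$. Lemma~\ref{lem:radial} gives $u\le\bar u$. For $t>0$, take $\nu$ along $H_x+t\delta\in\ap$.
\end{proof}

\begin{proposition}\label{pro:upper2}
In the setting of Theorem~\ref{th:location}, $u(t,x)\le Ce^{-cZ(t,H_x)/2}$ for some $C>0$.
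\end{proposition}

\begin{proof}
Write $z=z^+$. For $t\ge t_0$ and $H\in\apc$, define
$$\bar u:=\Psi^++\e q\,\Theta(z).$$
We compare it with $u(t-t_0,\cdot)$ by Lemma~\ref{lem:radial}, in $\mc O=\{t>t_0,\ z<\sqrt t\}$.

\emph{Step 1: the Euclidean operator.} We claim that $\mc P[\Psi^+]\ge\kappa_1q|U'(z)|-o(q)\Theta(z)$ for some $\kappa_1>0$. Where $|z|\le\ell$, this follows from \eqref{S}: since $\psi=(1+o(1))z$, \eqref{decay} gives $U'(\psi)=U'(z)+o(1)\Theta(z)$ and $|\psi U'(\psi)|\le C\Theta(z)$. Where $|z|\ge\ell$, it follows from \eqref{cutoff} and $|U'(z)|=o(1)\Theta(z)$.

We also have $\Psi^+=U(z)+o(1)$. Using \eqref{zplus} and choosing $\e$ by \eqref{gap}, we obtain in $\mc O$
\begin{equation}\label{super}
\mc P[\bar u]\ge q\,\big(\kappa_1|U'(z)|+\e V(z)-o(1)\Theta(z)\big)\ge\frac{\kappa_2}2\,q\,\Theta(z).
\end{equation}

\emph{Step 2: the walls.} Let $\alpha\in\Sigma^+$. Since $\alpha\cdot\theta\ge\alpha\cdot\delta/c>0$, Lemma~\ref{lem:tube} shows that $\alpha\cdot\nabla\psi$ and $\alpha\cdot\nabla(z/\ell)$ are positive in the tube, and that $\alpha\cdot\nabla z>0$ where $0\le z\le\sqrt t$. Also $(U(\psi)-\mathbf 1_{\{z<0\}})\chi'(z/\ell)\le0$. So $\Psi^+$ and $\Theta(z)$ are nonincreasing in the direction $\alpha$. As $\alpha\cdot\delta>0$, we get in $\mc O$
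$$\alpha\cdot\nabla\bar u<\e\,\Theta(z)\,\alpha\cdot\nabla q_1.$$
The function $q_1$ is invariant under the reflection in $\alpha^\perp$, so $\alpha\cdot\nabla q_1$ vanishes on $\alpha^\perp$. This gives the wall condition of Lemma~\ref{lem:radial}. Since $|\nabla q_1|+|D^2q_1|\le Cq_1/L$, it also gives $|\alpha\cdot\nabla q_1|\le C\min(1,\alpha\cdot H)\,q_1/L$. Hence $b\cdot\nabla\bar u\le Cq\,\Theta(z)/L$, and \eqref{super} yields $\mc P[\bar u]\ge b\cdot\nabla\bar u$.

\emph{Step 3: the complement of $\mc O$.} At $t=t_0$ we have $z\le-2\ell$, hence $\bar u\ge1$, on the support of $u_0$. Where $z\ge\sqrt t$, we have $t+N\le Cz^2$. Thus $q\ge\kappa z^{-5/2}$ there, and
$$|H+(t-t_0)\delta|-c(t-t_0)\ge|H+t\delta|-ct\ge z-C\ln z-C_L.$$
For large $t_0$, Proposition~\ref{pro:upper1} and \eqref{decay} give in that region
$$u(t-t_0,\cdot)\le C_Lz^Ce^{-\kappa z}\Theta(z)\le\e q\,\Theta(z)\le\bar u.$$

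Lemma~\ref{lem:radial} now yields $u(t,x)\le\bar u(t+t_0,H_x)$ for all $t\ge0$. To conclude, note that $\bar u\le Ce^{-cz/2}$ and that, the parameters being fixed, $z(t+t_0,H)-Z(t,H)$ is bounded by \eqref{bounds}.
\end{proof}

\section{Proofs of the main results on symmetric spaces}\label{sec:proofs}

\begin{proof}[Proofs of Theorems~\ref{th:shape} and~\ref{th:location}]
The first follows from Propositions~\ref{pro:lower1} and~\ref{pro:upper1}, and the second from Propositions~\ref{pro:lower2} and~\ref{pro:upper2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:delay}]
We first show that
\begin{equation}\label{exponent}
\varphi(X(s\xi+\delta))\asymp s^{-p(\xi)}\quad\text{as }s\to+\infty.
\end{equation}
This is clear if $\xi\in\ap$. Otherwise, near $\theta(\xi)$, the set $\Omega$ is bounded by the spheres $\{\theta\in\mathbb S^{r-1}:\alpha\cdot\theta=\alpha\cdot\delta/c\}$ with $\alpha\cdot\xi=0$. The line $\delta/c+\R\xi$ meets $\mathbb S^{r-1}$ at $\theta(\xi)$ and at a second point $\theta'$, and all these spheres contain both points. An inversion of $\R^{r-1}$ centered at $\Pi(\theta')$ therefore maps their stereographic images to hyperplanes. By conformality, it maps $D$ near $X(\xi)$ onto a cone isometric to $\mc C_\xi$ near its vertex.

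The Kelvin transform of the homogeneous harmonic function of this cone is a positive harmonic function $w$ in $D$ near $X(\xi)$, which vanishes on $\partial D$. The functions $\varphi(x)e^{\sqrt{\lambda_D}\,y}$ and $w(x)$ are both harmonic in the Lipschitz domain $D\times\R$ near $(X(\xi),0)$. By the boundary Harnack principle \cite{An}, two positive harmonic functions that vanish on the same portion of a Lipschitz boundary are locally comparable. So $\varphi\asymp w$ near $X(\xi)$. Finally, $|X(s\xi+\delta)-X(\xi)|\le C/s$, and $d_D(X(s\xi+\delta))\asymp1/s$ by \eqref{dD}. This proves \eqref{exponent}.

Let now $H_x=s\xi$ and $u(t,x)=\lambda$. Theorem~\ref{th:location} gives $Z(t,s\xi)=O(1)$. By \eqref{Nv} and \eqref{bounds}, $s=c_\xi t+O(\ln t)$. Expanding $|s\xi+t\delta|$ around $s=c_\xi t$ and using \eqref{exponent}, we find
$$Z(t,s\xi)=\big(\theta(\xi)\cdot\xi\big)(s-c_\xi t)+\frac{r-1+2p(\xi)}c\ln t+O(1).$$
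Since $c\,\theta(\xi)\cdot\xi=c_\xi+\delta\cdot\xi=\sqrt{c^2-h^2+(\delta\cdot\xi)^2}$, the result follows.
\end{proof}

\end{document}
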